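\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\XF}{\mathcal{X}_{\mathcal{F}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\planes}{\mathcal{H}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Transnormal maps and basic forms]{Transnormal maps and basic forms
without invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A section of a singular riemannian foliation is a complete totally geodesic
immersed submanifold, of dimension complementary to the regular leaves, which
crosses all the leaves at right angles.

Alexandrino and Gorodski showed that the basic forms of a foliation with
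sections correspond to the forms on a section invariant under the Weyl
pseudogroup. We deduce this from one identity for the operator $d+\delta$ and
the regularity theorem for the euclidean Laplacian.

They also showed that, on a simply connected manifold, a foliation with
compact leaves and flat sections consists of the level sets of a transnormal
map. We give an explicit formula for such a map. Neither proof uses invariant
theory.
\end{abstract}

\maketitle

\section{Introduction}

We give simpler proofs of the two main theorems of Alexandrino and
Gorodski~\cite{AG}. The first describes a foliation by global equations.

\begin{teo}\label{teo-transnormal}
Suppose that a complete simply connected riemannian manifold $M$ carries a
singular riemannian foliation with sections $\F$, and that some section is flat
and $n$-dimensional. Then there is a transnormal map $F:M\to\R^n$ whose
nonempty level sets are exactly the leaves of $\F$.
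\end{teo}

In~\cite{AG} the leaves are also required to be compact. We do not use this
hypothesis, which is known to be superfluous~\cite{Lytchak,AlexMaps}.
The second theorem, on which the first depends, is a restriction theorem for
differential forms.

\begin{teo}\label{teo-forms}
Suppose that a complete riemannian manifold $M$ carries a singular riemannian
foliation with sections $\F$. Let $\iota:\Sigma\to M$ be a section and
$W_\Sigma$ its generalized Weyl pseudogroup. Then $\iota^*$ maps the algebra
of basic forms of $\F$ isomorphically onto the algebra of
$W_\Sigma$-invariant forms on $\Sigma$.
\end{teo}

For polar actions, Theorem~\ref{teo-forms} is due to Palais and
Terng~\cite{PT} in degree zero and to Michor~\cite{Michor} in all degrees.
The difficulty is to show that an invariant form on $\Sigma$ has an extension
which is smooth at the singular leaves. In~\cite{AG} the extension is defined
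at every point, and its smoothness is then derived from four theorems of
invariant theory: Chevalley's on generators, Solomon's on invariant forms (in
Michor's smooth version), Schwarz's on smooth invariants, and Terng's on the
extension of invariant polynomials.

We need none of the four, and we define the extension only at regular points.
In the euclidean model of a slice, $d+\delta$ takes the extension of an
invariant form to the extension of another invariant form. All such extensions
are locally bounded, so by elliptic regularity they are all smooth.
For \emph{functions}, iterating the Laplacian in this way is a known device.
It goes back to Dadok~\cite{Dadok} for symmetric spaces and, in a polynomial
version, to Terng~\cite{Terng}. The closest precedent is the work of
Alexandrino and Radeschi~\cite{AR} on isometries between leaf spaces. What we
add is that the method applies to forms of every degree. Since our operator has
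order one, not even continuity has to be checked beforehand.

Theorem~\ref{teo-transnormal} extends results of Terng~\cite{Terng} and of
Heintze, Liu and Olmos~\cite{HLO}, among others. Once
Theorem~\ref{teo-forms} is available, two tasks remain. The first is to
identify the leaves with the orbits of a reflection group on $\R^n$.
In~\cite{AG} this rests on the fundamental domain theorem of Alexandrino and
T\"oben~\cite{AT}; see~\cite{Lytchak,AlexPi} for later approaches. We use only
the classical developing map argument. The second task is to separate the
orbits by $n$ smooth invariants. This is done in~\cite{AG},
following~\cite{HLO}, with Chevalley's theorem and the theory of exponential
invariants. Alexandrino~\cite{AlexMaps}, who also treats nonflat sections,
uses an adapted metric and an induction over the strata with estimates on all
derivatives. We write down the invariants in a single
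formula,~\eqref{eq-psi}. They separate orbits by a monotonicity argument of
the kind familiar from moment maps of toric varieties~\cite[\S4.2]{Fulton}.

Like~\cite{AG}, we start from the equifocality and slice theorems
of~\cite{Alex} and from the basic structure of isoparametric submanifolds and
reflection groups. No result proved in~\cite{AG} is used.

\section{Facts about foliations with sections}

This section fixes the notation and collects the known results that we need.
Throughout, $M$ is a connected complete riemannian manifold.

\begin{dfn}
Let $\F$ be a partition of $M$ into connected immersed submanifolds, the
\emph{leaves}, and let $\XF$ be the set of smooth vector fields everywhere
tangent to them. We call $\F$ a \emph{singular riemannian foliation} if $\XF$
spans the tangent spaces of the leaves, and a geodesic normal to one leaf is
normal to all the leaves on its way. The leaves of maximal dimension, and
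their points, are \emph{regular}. We say that $\F$ \emph{has sections} if, for
every regular point $q$, the image under $\exp_q$ of the normal space of the
leaf $L_q$ is a complete immersed submanifold which meets every leaf, and
does so only orthogonally.
\end{dfn}

Fix such an $\F$ and a section $\iota:\Sigma\to M$, of dimension $n$.
It is totally geodesic. The set $M_r$ of regular points is open and dense.
Its complement is a locally finite union of submanifolds of codimension at
least two, so $O\cap M_r$ is connected for every connected open set $O$
\cite[Ch.~6]{Molino}. The set $\Sigma_r=\iota^{-1}(M_r)$ is dense in
$\Sigma$~\cite{AlexConj}. On $M_r$ we have the \emph{transverse metric} $g_T$,
which assigns to two vectors the inner product of their components normal to
the leaf.

\begin{dfn}
A form $\omega$ on an open subset of $M$ is \emph{basic} if
$i_X\omega=0$ and $i_Xd\omega=0$ for all $X\in\XF$.
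\end{dfn}

Let $G$ be the group of diffeomorphisms generated by the flows of the
compactly supported fields in $\XF$. Its orbits are the leaves. It preserves
basic forms on $M_r$, by Cartan's formula, and it preserves $g_T$, because
$\F|_{M_r}$ is a riemannian foliation.

\begin{dfn}\label{dfn-transnormal}
A smooth map $F=(F_1,\dots,F_n):M\to\R^n$ is \emph{transnormal} if it has a
regular value and, on a neighborhood of each regular level set, the products
$\langle\grad F_i,\grad F_j\rangle$ are smooth functions of $F$ and the
brackets $[\grad F_i,\grad F_j]$ are combinations of the $\grad F_k$ whose
coefficients are functions of $F$.
\end{dfn}

\begin{teo}[Equifocality, {\cite[Cor.~2.9]{Alex}}]\label{teo-equifocal}
If $\xi$ is a parallel normal field along a curve $\beta$ in a regular leaf,
then the curve $t\mapsto\exp_{\beta(t)}\xi(t)$ stays in one leaf.
\end{teo}

When $\beta$ joins two points of $\Sigma_r$, the rule
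$\exp\xi(0)\mapsto\exp\xi(1)$ defines local isometries of $\Sigma$, whose
domains may contain singular points. They generate the \emph{generalized Weyl
pseudogroup} $W_\Sigma$. These maps slide points along the leaves, so the
restriction of $W_\Sigma$ to $\Sigma_r$ is the ordinary holonomy pseudogroup
of $\F|_{M_r}$ on the complete transversal $\Sigma_r$. As for any regular
foliation \cite[Ch.~2]{Molino}, we therefore have a bijection
\begin{equation}\label{eq-regular}
\iota^*:\{\text{basic forms on }M_r\}\longrightarrow
\{W_\Sigma\text{-invariant forms on }\Sigma_r\}.
\end{equation}

A submanifold of euclidean space is \emph{isoparametric} if it has flat normal
bundle and constant principal curvatures in the direction of each parallel
normal field. Its parallel and focal submanifolds form an \emph{isoparametric
foliation}. We allow the foliation by points.

\begin{teo}[Slice theorem, {\cite[Thm.~2.10 and its proof]{Alex}}]
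\label{teo-slice}
Let $x\in\Sigma$ and $q=\iota(x)$. Put $E=\nu_qL_q$ and regard $V=T_x\Sigma$
as a subspace of $E$. There are an isoparametric foliation $\hat\F$ of $E$,
with $\{0\}$ as a leaf and $V$ as a section, and an open ball $B\subset E$
centered at $0$, such that $\exp_q$ carries $\hat\F|_B$ diffeomorphically to
the foliation induced by $\F$ on the slice $\exp_q(B)$. Regular points
correspond to regular points.
\end{teo}

\begin{teo}[{\cite{Terng}, \cite[Ch.~6]{PTbook}}]\label{teo-iso}
Let $\hat\F$, $E$ and $V$ be as above, and let $E_r$ be the regular set of
$\hat\F$.
\begin{enumerate}
\item[(a)] The set $V\setminus E_r$ is a union of finitely many distinct
hyperplanes $\ker\alpha$, $\alpha\in R\subset V^*$. The reflections in them
generate a finite group $W_q$ which permutes them. Each leaf is compact, lies
in a sphere centered at $0$, and meets $V$ in one $W_q$-orbit.
\item[(b)] Let $C$ be a closed chamber of $W_q$, let $v_0$ be a point of its
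interior $C^\circ$, and let $L$ be the leaf through $v_0$. For $v\in C$ let
$\xi_v$ be the parallel normal field on $L$ with $\xi_v(v_0)=v-v_0$. Then
$\Psi(z,v)=z+\xi_v(z)$ maps $L\times\{v\}$ onto the leaf through $v$, and maps
$L\times C^\circ$ diffeomorphically onto $E_r$.
\item[(c)] The bundle $TL$ is the orthogonal sum of the curvature
distributions $E_\alpha$, $\alpha\in R$, and the differential of
$\Psi(\cdot,v)$ is multiplication by $\alpha(v)/\alpha(v_0)$ on $E_\alpha$.
Hyperplanes conjugate under $W_q$ have the same multiplicity
$m_\alpha=\operatorname{rank}E_\alpha\geq1$.
\end{enumerate}
\end{teo}

Let $p:E\to C$ send each leaf to its unique point in $C$. This map preserves
norms. It is continuous, since $\Psi:L\times C\to E$ is a proper surjection
and $p\circ\Psi$ is the second projection. The differential of $\Psi(z,\cdot)$
is an isometry onto $\nu_zL$. So by (c), $p:E_r\to C^\circ$ is a riemannian
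submersion, and in the coordinates $\Psi$ the euclidean volume element is
\begin{equation}\label{eq-volume}
J(v)\,dv\,d\vol_L,\qquad\text{where}\quad
J(v)=\prod_{\alpha\in R}\bigl(\alpha(v)/\alpha(v_0)\bigr)^{m_\alpha}.
\end{equation}

Finally we pass from the slice to a neighborhood of $q$. Choose compactly
supported $X_1,\dots,X_k\in\XF$ which form a basis of $T_qL_q$ at $q$, and let
$\Phi(t,v)$ be the image of $\exp_q v$ under the time-one flow of
$\sum t_iX_i$. If $B$ and the ball $T\subset\R^k$ about $0$ are small, $\Phi$
is a diffeomorphism from $T\times B$ onto a neighborhood $U$ of $q$. Define
\[
\rho:U\to B,\quad \rho(\Phi(t,v))=v,\qquad\text{and}\qquad P=p\circ\rho .
\]
On $U\cap M_r$ the map $P$ is a submersion onto $B\cap C^\circ$ with right
inverse $\exp_q$, and its fibers are connected open subsets of leaves.
Hence, if $\tau$ is a basic form on $M_r$ or the tensor $g_T$, then
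\begin{equation}\label{eq-local}
\tau=P^*\bigl((\exp_q|_{B\cap C^\circ})^*\tau\bigr)\qquad\text{on }U\cap M_r.
\end{equation}

\section{Proof of Theorem \ref{teo-forms}}

We first work in the euclidean model of Theorem~\ref{teo-iso}. Let
$\mathcal I$ be the space of smooth $W_q$-invariant forms, of mixed degree,
on $B\cap V$. Write $\delta$ for the euclidean codifferential, on $E$ or on
$V$, and $\alpha^\sharp$ for the vector dual to $\alpha$. On $E$ we use the
operator $D=d+\delta$, and on $V\cap E_r$ the operator
\[
D_J\eta=d\eta+J^{-1}\delta(J\eta)
=d\eta+\delta\eta-\sum_{\alpha\in R}\frac{m_\alpha}{\alpha}\,
i_{\alpha^\sharp}\eta .
\]

\begin{lema}\label{lema-divide}
If $\eta\in\mathcal I$, then $D_J\eta$ extends to an element of $\mathcal I$.
\end{lema}

\begin{proof}
At a point of $\ker\alpha$, the value of $\eta$ is fixed by the reflection in
$\ker\alpha$. It therefore has no component containing $d\alpha$, that is,
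$i_{\alpha^\sharp}\eta=0$ at that point. A smooth function vanishing on
$\ker\alpha$ is $\alpha$ times a smooth function. Hence each term of $D_J\eta$
extends smoothly. The sum is invariant because $\alpha^\sharp/\alpha$ depends
only on $\ker\alpha$, and $W_q$ permutes these hyperplanes and preserves their
multiplicities.
\end{proof}

For $\eta\in\mathcal I$ the form $p^*\eta$ is defined on $B\cap E_r$, hence
almost everywhere in $B$. Since $|p^*\eta|=|\eta|\circ p$, its coefficients
belong to $L^\infty_{\mathrm{loc}}(B)$.

\begin{lema}\label{lema-intertwine}
If $\eta\in\mathcal I$, then $D(p^*\eta)=p^*(D_J\eta)$ on $B$ in the sense of
distributions.
\end{lema}

\begin{proof}
We begin on $B\cap E_r$, using the coordinates $\Psi$. Let $\mu$ be a local
volume form of $L$, regarded as a closed form on the product.
By~\eqref{eq-volume}, the Hodge operators of $E$ and $V$ are related, for
compatible orientations, by $*\,p^*\zeta=p^*(J*\zeta)\wedge\mu$ for every form
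$\zeta$. Therefore
\[
d*p^*\eta=p^*\bigl(d*(J\eta)\bigr)\wedge\mu
=*\,p^*\bigl(J^{-1}*^{-1}d*(J\eta)\bigr).
\]
In every dimension $\delta=(-1)^j*^{-1}d\,*$ on $j$-forms, so
$\delta p^*\eta=p^*(J^{-1}\delta(J\eta))$. As $d$ commutes with $p^*$, the
identity holds on $B\cap E_r$.

To cross the singular set, take a smooth $\chi:\R\to[0,1]$ equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$, and put
$\chi_\epsilon=\chi(J\circ p/\epsilon)$. This function vanishes near
$E\setminus E_r$, so on all of $B$
\begin{equation}\label{eq-cutoff}
D(\chi_\epsilon\,p^*\eta)=\chi_\epsilon\,p^*(D_J\eta)
+d\chi_\epsilon\wedge p^*\eta-i_{\grad\chi_\epsilon}p^*\eta .
\end{equation}
On $B$ we have $|d\chi_\epsilon|\leq c/\epsilon$ for a constant $c$, and
$d\chi_\epsilon=0$ where $J\circ p>2\epsilon$. By~\eqref{eq-volume},
\[
\int_B|d\chi_\epsilon|\leq\frac c\epsilon\cdot2\epsilon\cdot\vol(L)\cdot
\vol\{v\in B\cap C:J(v)\leq2\epsilon\},
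\]
which tends to $0$ with $\epsilon$. Also $\chi_\epsilon\to1$ almost
everywhere. The lemma follows by letting $\epsilon\to0$ in~\eqref{eq-cutoff}.
\end{proof}

\begin{prop}\label{prop-smooth}
If $\eta\in\mathcal I$, then $p^*\eta$ extends to a smooth form on $B$.
\end{prop}

\begin{proof}
By the two lemmas, $D^{2j}(p^*\eta)=p^*(D_J^{2j}\eta)$ is locally bounded for
every $j$. The operator $D^2$ acts on coefficients as the Laplacian
$\Delta=-\sum\partial_i^2$ of $E$. So each coefficient $f$ of $p^*\eta$
satisfies $\Delta^jf\in L^2_{\mathrm{loc}}(B)$ for every $j$. By interior
elliptic regularity $f\in H^{2j}_{\mathrm{loc}}(B)$ for every $j$, and by
Sobolev's lemma $f$ agrees almost everywhere with a smooth function
\cite[Ch.~6]{Folland}. The two agree on all of $B\cap E_r$, where both are
continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-forms}]
Since $M_r$ and $\Sigma_r$ are dense, \eqref{eq-regular} shows that the
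algebra homomorphism $\iota^*$ takes basic forms on $M$ injectively to
$W_\Sigma$-invariant forms on $\Sigma$.

Conversely, let $\eta$ be a $W_\Sigma$-invariant form on $\Sigma$, and let
$\omega$ be the basic form on $M_r$ with $\iota^*\omega=\eta|_{\Sigma_r}$. It
suffices to extend $\omega$ smoothly near each point of $M$. By density the
extensions will then fit together to a basic form whose pull-back is $\eta$.
As $\omega$ is $G$-invariant and $\Sigma$ meets every $G$-orbit, we need only
consider points $q=\iota(x)$.

Let $\eta_0$ be the smooth form on $B\cap V$ obtained by pulling back $\eta$
with the exponential map of $\Sigma$ at $x$. By~\eqref{eq-local},
\[
\omega=\rho^*p^*\eta_0\qquad\text{on }U\cap M_r .
\]
Pulling this back by $\exp_q|_V$ gives $\eta_0=(p|_V)^*\eta_0$ on
$B\cap V\cap E_r$. Since $p|_V$ is $W_q$-invariant, so is $\eta_0$. By
Proposition~\ref{prop-smooth}, $p^*\eta_0$ extends smoothly to $B$. Hence
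$\omega$ extends smoothly to $U$.
\end{proof}

\section{Proof of Theorem \ref{teo-transnormal}}

From now on $M$ is simply connected and $\Sigma$ is flat. Let $\pi:\R^n\to M$
be the riemannian universal covering of $\Sigma$ followed by $\iota$. Write
$x\sim y$ when $\pi(x)$ and $\pi(y)$ lie on the same leaf.

\begin{lema}\label{lema-develop}
There is a continuous map $u:M\to\R^n$, constant on the leaves, which is
smooth on $M_r$ and there pulls the euclidean metric back to $g_T$.
\end{lema}

\begin{proof}
Call a continuous map from an open set $O\subset M$ to $\R^n$
\emph{admissible} if on $O\cap M_r$ it is smooth and pulls the euclidean
metric back to $g_T$. Since $\Sigma$ is flat, \eqref{eq-local} shows that
$P:U\to V\cong\R^n$ is admissible. Composing with elements of $G$, we obtain
admissible maps near every point of $M$.

Near a regular point, two admissible maps are riemannian submersions with the
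same fibers, so they differ by a unique euclidean motion. If their domain $O$
is connected, then $O\cap M_r$ is connected and dense in $O$, so one motion
serves on all of $O$. The germs of admissible maps therefore form a covering
space of $M$. As $M$ is simply connected, there is an admissible map $u$
defined on $M$. It is $G$-invariant on $M_r$, hence on $M$ by continuity.
\end{proof}

\begin{prop}\label{prop-group}
There is a discrete group $W$ of motions of $\R^n$, generated by reflections,
whose orbits are the equivalence classes of $\sim$.
\end{prop}

\begin{proof}
Let $S=\R^n\setminus\pi^{-1}(M_r)$. By Theorems~\ref{teo-slice}
and~\ref{teo-iso}(a), near any point $x$ the set $S$ is a finite union of
hyperplanes through $x$, and the reflection $s$ in any of them satisfies
$sy\sim y$ for $y$ near $x$. This local picture shows that, for any hyperplane
$H$, the interior of $H\cap S$ in $H$ is also closed in $H$. So $S$ is the
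union of a locally finite family $\planes$ of whole hyperplanes. Call the
closures of the components of $\R^n\setminus S$ \emph{chambers}. The map
$u\circ\pi$ is a local isometry off $S$, so on each chamber it agrees with a
motion. Since $u$ is constant on leaves,
\begin{equation}\label{eq-chamber}
\text{distinct points of a chamber are never equivalent.}
\end{equation}

Let $s$ be the reflection in some $H\in\planes$, and choose $y_0\notin S$ with
$sy\sim y$ for all $y$ near $y_0$. Join $\pi(y_0)$ to $\pi(sy_0)$ by a curve in
their leaf. Normal parallel transport along it corresponds, under $d\pi$, to
an orthogonal map $A$ of $\R^n$. By Theorem~\ref{teo-equifocal}, the motion
$w(y_0+v)=sy_0+Av$ satisfies $wy\sim y$ for all $y\in\R^n$. For $y$ near
$y_0$, the points $wy$ and $sy$ are equivalent and lie in one chamber. So
$w=s$ by~\eqref{eq-chamber}.

Thus the group $W$ generated by these reflections preserves each equivalence
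class, and so permutes the chambers. By~\eqref{eq-chamber}, only the identity
maps a chamber to itself. Hence $W$ is discrete and its mirrors are exactly
the members of $\planes$. A chamber of a discrete reflection group meets every
orbit, so \eqref{eq-chamber} shows that each class is a single orbit.
\end{proof}

We use the following classical facts about a discrete reflection group on
$\R^n$ \cite[Ch.~V, \S3]{Bourbaki}. Each closed chamber meets each orbit
exactly once. The action is an orthogonal product of a trivial action and
finitely many irreducible ones. For an irreducible factor, either the chamber
is a simplex, or the group is finite and the chamber is a simplicial cone
whose apex lies on all the mirrors.

\begin{prop}\label{prop-separate}
For every discrete reflection group $W$ on $\R^n$ there is a smooth map
$\widetilde F:\R^n\to\R^n$ whose nonempty fibers are the $W$-orbits.
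\end{prop}

\begin{proof}
We may treat the factors separately, using the identity on the trivial one.
So let $W$ be irreducible, with set of mirrors $\planes$ and closed chamber
$Q$. If $Q$ is a simplex, let $v_0,\dots,v_n$ be its vertices. If $Q$ is a
cone, place its apex at $0$ and let $v_1,\dots,v_n$ span its edges. Each
$x\in Q$ is uniquely of the form $\sum t_i(x)v_i$ with $t_i(x)\geq0$, where
$\sum t_i(x)=1$ in the case of a simplex. For $H\in\planes$, let $\ell_H$ be
the signed distance from $H$ which is nonnegative on $Q$. In both cases
\begin{equation}\label{eq-affine}
\ell_H(x)=\sum_i t_i(x)\,\ell_H(v_i)\qquad(x\in Q).
\end{equation}

\emph{The invariants.} Choose a smooth nondecreasing $h:\R\to[0,1]$ with
$h(t)=0$ for $t\leq0$ and $h(t)=e^{-1/t}$ for
$0<t\leq\operatorname{diam}Q$. If $Q$ is a simplex, require also that $h(t)=1$
for large $t$. Every positive power of $h$ is smooth. For $v\in\R^n$ put
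\begin{equation}\label{eq-psi}
\psi_v(x)=\prod_{H\in\planes,\ v\notin H}
h\bigl(\ell_{H,v}(x)\bigr)^{\ell_{H,v}(v)},
\end{equation}
where $\ell_{H,v}$ is the signed distance from $H$ which is positive at $v$.
On a bounded set only finitely many factors differ from $1$, so $\psi_v$ is
smooth. Clearly $\psi_{wv}(wx)=\psi_v(x)$ for $w\in W$. If $v\notin Q$, then
$\ell_{H,v}\leq0$ on $Q$ for some wall $H$, so $\psi_v$ vanishes on $Q$.
Consequently, on any given chamber all terms but one of the sum
\[
f_i=\sum_{v\in Wv_i}\psi_v
\]
vanish. So $f_i$ is smooth and $W$-invariant, and $f_i=\psi_{v_i}$ on $Q$.

For $x\in Q$ we have $f_i(x)>0$ if and only if $t_i(x)>0$. Indeed, if
$t_i(x)>0$, all factors of $\psi_{v_i}(x)$ are positive by~\eqref{eq-affine}.
If $t_i(x)=0$, the factor of the wall opposite to $v_i$ vanishes. We may
therefore define the smooth $W$-invariant map
\[
\widetilde F=(f_1,\dots,f_n)\quad\text{for a cone},\qquad
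\widetilde F=\frac{(f_1,\dots,f_n)}{f_0+\dots+f_n}\quad\text{for a simplex}.
\]

\emph{Injectivity on $Q$.} Suppose that $x,y\in Q$ and
$\widetilde F(x)=\widetilde F(y)$. Then $f_i(y)=\lambda f_i(x)$ for all $i$ and
some $\lambda>0$, with $\lambda=1$ for a cone. In particular the set $K$ of
indices with $t_i>0$ is the same for $x$ and $y$. Let $\planes'$ consist of
the mirrors which do not contain all the $v_i$, $i\in K$.
By~\eqref{eq-affine}, $\ell_H$ is positive at $x$ and $y$ if $H\in\planes'$,
and zero at both otherwise. Since either $\lambda=1$ or
$\sum t_i(x)=\sum t_i(y)$, equations \eqref{eq-psi} and~\eqref{eq-affine} give
\begin{align*}
0&=\sum_{i\in K}\bigl(t_i(y)-t_i(x)\bigr)
   \bigl(\log f_i(y)-\log f_i(x)\bigr)\\
 &=\sum_{H\in\planes'}\bigl(\ell_H(y)-\ell_H(x)\bigr)
   \bigl(\log h(\ell_H(y))-\log h(\ell_H(x))\bigr).
\end{align*}
As $h$ is nondecreasing, every term of the last sum is nonnegative, hence
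zero. If $H$ is a wall of $Q$, then $\ell_H\leq\operatorname{diam}Q$ on $Q$,
and in that range $h$ is strictly increasing. Thus $\ell_H(x)=\ell_H(y)$ for
every wall $H$ of $Q$, and so $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-transnormal}]
By Propositions~\ref{prop-group} and~\ref{prop-separate} there is a smooth map
$\widetilde F:\R^n\to\R^n$ such that $\widetilde F(x)=\widetilde F(y)$ exactly
when $x\sim y$. It descends to a smooth $W_\Sigma$-invariant map on $\Sigma$.
Theorem~\ref{teo-forms}, applied to its components, gives a smooth map
$F:M\to\R^n$ which is constant on leaves and satisfies
$F\circ\pi=\widetilde F$. Every leaf meets $\Sigma$, so the nonempty level
sets of $F$ are the leaves.

Let $O$ be the open set where $F$ has rank $n$. It is not empty, because
$F\circ\pi$ is injective on a chamber and so has rank $n$ somewhere, by the
constant rank theorem. It is $G$-invariant, hence a union of level sets.
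So $F(O)$ consists of regular values, and $O$ contains every regular level
set. The leaves in $O$ have codimension $n$ and are therefore regular.
The $G$-invariant tensor $g_T$ descends to a metric on $F(O)$ for which
$F:O\to F(O)$ is a riemannian submersion. The fields $\grad F_i$ are the
horizontal lifts of the gradients of the coordinate functions, so their inner
products are smooth functions of $F$. Their brackets are projectable, and are
horizontal because the sections are integral manifolds of the horizontal
distribution. Hence the brackets are combinations of the $\grad F_k$ whose
coefficients are functions of $F$. This verifies
Definition~\ref{dfn-transnormal}.
\end{proof}

\end{document}
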